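\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sR}{\mathsf R}
\newcommand{\br}[1]{[\![#1]\!]}

\begin{document}
\title[Optimal second order correction for 3-body interactions]
{Optimal Uniform in Time Second Order Corrections for Bosons with
Singularly Scaled 3-body Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the evolution of a coherent state of Bosons in $\R^3$ under the
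3-body interaction $N^{6\beta-2}v_3(N^\beta\cdot)$, with $v_3$ nonnegative,
bounded and compactly supported. For every $0<\beta<1/2$ and smooth data of
any size, the mean field approximation with a second order correction is
shown to be accurate in Fock space norm, up to a phase, with an error
$O(N^{\beta-1/2})$ that is uniform in time. For $\beta>1/3$ we renormalize
the potential in the effective equations. The rate is optimal, and at the
Gross--Pitaevskii exponent $\beta=1/2$ no Gaussian state gives such an
approximation. Norm approximations were previously known uniformly in time
for $\beta=0$, and locally in time for $\beta<1/6$.
\end{abstract}
\maketitle

\section{Introduction}

In a Bose--Einstein condensate almost all particles share one wave function.
If they interact through triple collisions, the system is modeled by
\[
\sum_{j}-\Delta_{x_j}+\frac1{N^2}\sum_{i<j<k}V(x_i,x_j,x_k),
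\]
where
\[
V(x,y,z)=N^{6\beta}v_3\big(N^\beta(x-y),N^\beta(x-z)\big).
\]
The case $\beta=0$ is the mean field regime. The case $\beta=1/2$ is the
Gross--Pitaevskii regime, in which the interaction scales like the Laplacian.

For $\beta>0$ the condensate follows a quintic NLS. At the level of reduced
density matrices this was proved by T.~Chen and Pavlovi\'c \cite{CP} in low
dimensions, by X.~Chen and Holmer \cite{CH} on $\mathbb T^3$ for $\beta<1/9$,
and recently by Triay and Visconti \cite{TV} on $\R^3$ for $\beta=1/2$.

An approximation of the wave function in norm must also describe the
particles outside the condensate. Following Hepp \cite{Hepp} and Rodnianski
and Schlein \cite{RS}, Grillakis, Machedon and Margetis \cite{GMM1,GMM2} did
this for pair interactions with a second order (GMM) correction. X.~Chen
\cite{Chen} constructed the correction for 3-body interactions with
$\beta=0$ and bounded the error by $C/\sqrt N$ for all time. Nam and Salzmann
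\cite{NS} reached $\beta<1/6$, locally in time. Here we determine the size of
the error, for all time, in the whole range $0<\beta<1/2$.

\subsection{Fock Space Representation of The Problem}

Let $\cF$ be the Boson Fock space over $L^2(\R^3)$, with vacuum $\Omega$,
number operator $\cN$, and $[a_x,a_y^*]=\delta(x-y)$. A subscript $j$ means
evaluation at $x_j$. We write $H_0=-\sum_j\Delta_{x_j}$ for any number of
variables, and
\[
H_N=H_0+\frac1{6N^2}\int V\,a_1^*a_2^*a_3^*a_1a_2a_3,\qquad
D(\xi)=\exp\int(\xi a^*-\bar\xi a).
\]
The evolution to be approximated is $e^{-itH_N}D(\sqrt N\phi_0)\Omega$.
For a symmetric kernel $\tau\in L^2(\R^6)$ with operator norm
$\|\tau\|_{op}<1$, put
\[
\Omega_\tau=\exp\Big(\frac12\int\tau(x,y)a_x^*a_y^*\Big)\Omega .
\]
Multiples of the vectors $D(\xi)\Omega_\tau$ are called \emph{Gaussian}.
Recall that $\|\Omega_\tau\|^2=\det(1-\tau^*\tau)^{-1/2}$ and
$r^{\cN}\Omega_\tau=\Omega_{r^2\tau}$. Consequently, on a set
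$\{\|\tau\|_{op}\le c<1,\ \|\tau\|_{L^2}\le C\}$,
\begin{equation}\label{gauss}
\|r^{\cN}\Omega_\tau\|\lesssim1\ \text{ for some }r>1,\qquad
\|\Omega_\tau-\Omega_{\tau'}\|\lesssim\|\tau-\tau'\|_{L^2}.
\end{equation}

Throughout, $v_3\geq0$ is bounded and compactly supported, $V$ is symmetric
in its three arguments, $\phi_0\in\bigcap_kH^k(\R^3)$, and
$\|\phi_0\|_{L^2}=1$. We set
\[
\lambda=N^\beta,\qquad\hbar=N^{-1},\qquad\eta=\lambda/\sqrt N=N^{\beta-1/2}.
\]

Let $f=1-\omega$ solve the zero energy scattering equation
$(H_0+\hbar^2V)f=0$, with $f\to1$ at infinity. It is a function of
$X=(x_1-x_2,x_1-x_3)\in\R^6$. For $\beta<1/2$ and large $N$, the equation
$\omega=\hbar^2H_0^{-1}V(1-\omega)$ is a contraction in $L^\infty(\R^6)$. The
Green function is $O(|X|^{-4})$, so
$|\nabla^j\omega|\lesssim\hbar^2(|X|+\lambda^{-1})^{-4-j}$ for $j=0,1$. Hence
\begin{equation}\label{omega}
\|\omega\|_{L^\infty}\lesssim\eta^4,\qquad
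\|\omega\|_{L^2(\R^6)}\lesssim\hbar^2\lambda,\qquad
\|\nabla\omega\|_{L^2(\R^6)}\lesssim\hbar^2\lambda^2 .
\end{equation}
With $W=Vf$, let $\phi$ solve the quintic Hartree equation
\begin{equation}\label{hartree}
(i\partial_t+\Delta)\phi=\cH(\phi):=\frac12\phi_1\int
W|\phi_2|^2|\phi_3|^2dx_2dx_3,\qquad\phi(0)=\phi_0 .
\end{equation}
The pair excitations are described by
\begin{equation}\label{riccati}
i\partial_t\tau=h\tau+\tau h^T+K+\tau\bar K\tau,\qquad\tau(0)=0 .
\end{equation}
Here products are compositions, $h=-\Delta+\cV^0$, and
\begin{align*}
K(x_1,x_2)&=\phi_1\phi_2\int W|\phi_3|^2dx_3,\\
\cV^0(x_1,x_2)&=\phi_1\bar\phi_2\int W|\phi_3|^2dx_3
+\frac{\delta(x_1-x_2)}2\int W(x_1,y,z)|\phi(y)\phi(z)|^2dydz .
\end{align*}
We define
\[
\boldsymbol\psi_{GMM}(t)=D(\sqrt N\phi(t))\,
\Omega_{\tau(t)}/\|\Omega_{\tau(t)}\| .
\]
Up to a phase, this is the approximation of \cite{Chen} for the potential
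$W$, with the pair excitation kernel parametrized by its hyperbolic tangent.

\subsection{Statement of The Main Theorems}

Constants may depend on $v_3$, $\beta$ and $\phi_0$, but never on $N$ or $t$.

\begin{theorem}\label{T:main}
Let $0<\beta<1/2$. For all large $N$ there is a real function $\theta_N$ such
that
\[
\sup_{t\in\R}\big\|e^{-itH_N}D(\sqrt N\phi_0)\Omega
-e^{i\theta_N(t)}\boldsymbol\psi_{GMM}(t)\big\|_{\cF}\le CN^{\beta-\frac12}.
\]
If $\beta\le1/3$, this also holds with $V$ in place of $W$ in the definition
of $\boldsymbol\psi_{GMM}$.
\end{theorem}

Neither the rate nor the range can be improved, whatever equations are chosen
for $\phi$ and $\tau$.

\begin{theorem}\label{T:lower}
Let $0<\beta\le1/2$, and suppose that $v_3$ does not vanish almost
everywhere. There are $c,\gamma>0$ such that, for all large $N$ and all
Gaussian $\Theta$,
\[
\big\|e^{-itH_N}D(\sqrt N\phi_0)\Omega-\Theta\big\|_{\cF}\geq
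cN^{\beta-\frac12}\qquad\text{at }t=\gamma N^{-2\beta}.
\]
\end{theorem}

We derive Theorem \ref{T:main} from the existence of approximate solutions of
every order.

\begin{theorem}\label{T:construct}
Let $0<\beta<1/2$ and $j\geq1$. For large $N$ there are functions
$u(t)\in L^2(\R^3)$, $\Phi(t)\in\cF$ and $e(t)\in\mathbb C$ of $t\geq0$, with
$u(0)=\phi_0$ and $e$ locally integrable, such that
\begin{gather}
\sup_t\|u-\phi\|_{L^2}\le C_jN^{\beta-1},\qquad
\sup_t\|\Phi-\Omega_\tau\|_{\cF}\le C_jN^{\beta-\frac12},\label{close}\\
\int_0^\infty\big\|(i\partial_t-H_N+e)D(\sqrt Nu)\Phi\big\|_{\cF}\,dt
\le C_jN^{-j}.\label{resid}
\end{gather}
The equation in \eqref{resid} is understood in Duhamel form. If
$\beta\le1/3$, one may replace $W$ by $V$.
\end{theorem}

The construction uses the following global bounds.

\begin{theorem}\label{T:hartree}
Let $0<\beta<1/2$. For large $N$, equation \eqref{hartree} has a global
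solution, and for all $j,k$
\[
\|\partial_t^j\phi\|_{L^\infty_tH^k}+\|\partial_t^j\phi\|_{L^2_tW^{k,6}}
\le C_{j,k}.
\]
With $V$ in place of $W$, this holds for every $\beta>0$.
\end{theorem}

\subsection{Comparison with Results in \cite{Chen,NS,TV}}

The theorem of \cite{Chen} concerns $\beta=0$, potentials built from products
of a pair potential, and data of finite energy and variance. Time decay comes
there from a pseudoconformal identity. Theorem \ref{T:main} continues Chen's
rate to all $\beta<1/2$. It needs no product structure, no monotonicity or
smoothness of the potential, and no finite variance.

For $0<\beta<1/6$, Nam and Salzmann \cite{NS} bound the norm error by
$C_tN^{-\alpha}$ for any $\alpha<(1-6\beta)/8$. They point to the cubic
creation term as the obstacle to larger $\beta$. The result of \cite{TV}
concerns density matrices, with a constant $Ce^{c|t|}$. On the other hand,
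\cite{NS,TV} work with a fixed particle number and more general initial
states, and all three papers ask less regularity of $\phi_0$ than we do. We
also do not compute the phase $\theta_N$.

For pair interactions, singular scalings are treated in
\cite{GM,Kuz,BCS,BNNS}, and a uniform in time norm approximation for
$\beta=0$ is proved in \cite{NRS}.

The difficulty can be seen from the cubic creation term. Its norm is
$N^{3\beta-1/2}$, which is large for $\beta>1/6$. Heuristically it shifts the
energy by $N^{4\beta-1}$, which is large for $\beta>1/4$. We therefore expand
the \emph{logarithm} of the wave function, in which the energy shift is only
an additive scalar. This is the coupled cluster ansatz of many-body physics;
see \cite{CAS} for Bosons.

Several other ideas are borrowed. Expansions of every order in $N^{-1/2}$ are
known for $\beta=0$ \cite{BPPS}. Correcting an approximate solution by
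iteration in order to raise $\beta$ appears in \cite{Kuz}. Renormalization by
a scattering solution is used in \cite{BCS,BNNS} for two bodies and in
\cite{NRT,TV} for three. What we add is a family of weighted space-time norms
in which every contraction gains a power of $N$ as soon as $\beta<1/2$. Of
the exact dynamics we use only unitarity.

\subsection{Outline of The Paper}

Section \ref{S:derive} derives the equations for the corrections. We solve
them in Section \ref{S:solve}, and complete the proofs of Theorems
\ref{T:construct} and \ref{T:main} in Section \ref{S:error}. Theorem
\ref{T:lower} is proved in Section \ref{S:lower}. The proof of Theorem
\ref{T:hartree}, which is independent of the rest, is in Section
\ref{S:hartree}.

\section{The Derivation of The Higher Order Corrections}\label{S:derive}

\subsection{Equations for the logarithm}

Let $u(t,x)$ be smooth and put $g=(i\partial_t+\Delta)u$. Conjugation by
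$D(\sqrt Nu)$ turns $i\partial_t-H_N$ into $i\partial_t-\cL$ plus a real
scalar, where
\begin{equation}\label{gen}
\cL=H_0-\sqrt N\int(ga^*+\bar ga)
+\frac1{6N^2}\int V\prod_{j=1}^3(a_j^*+\sqrt N\bar u_j)
\prod_{j=1}^3(a_j+\sqrt Nu_j).
\end{equation}
We look for a formal solution of $(i\partial_t-\cL+NE(t))\Phi=0$ of the form
\[
\Phi=\exp\big(NS[a^*/\sqrt N]\big)\Omega,\qquad
S[\zeta]=\sum_{n\geq2}\frac1{n!}\int S_n\,\zeta^{\otimes n}.
\]
A homogeneous polynomial in $\zeta$ is always identified with its symmetric
kernel in this normalization.

Write $\partial_j=\delta/\delta\zeta(x_j)$ and $U_j=u_j+\partial_jS$. On
functions of $\zeta$, the operator $a_j^*$ acts as $\sqrt N\zeta_j$ and $a_j$
acts as $N^{-1/2}\partial_j$. Thus $\prod_j(a_j+\sqrt Nu_j)$ multiplies
$e^{NS}$ by $N^{3/2}G$, where
\begin{gather*}
G=Q+\hbar\Lambda+\hbar^2\partial_1\partial_2\partial_3S,\qquad Q=U_1U_2U_3,\\
\Lambda=U_1\partial_2\partial_3S+U_2\partial_1\partial_3S
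+U_3\partial_1\partial_2S .
\end{gather*}
For $0\le k\le3$ define
\[
\cB_k[G]=\frac16\binom3k\int V\,\zeta_1\cdots\zeta_k\,
\bar u_{k+1}\cdots\bar u_3\,G\,dx_1dx_2dx_3 .
\]
The kernel of $\cB_k[G]$ is a sum over choices of $k$ \emph{created}
variables. Its other variables come from $G$, and we call them
\emph{spectators}. The equation for $\Phi$ becomes
\begin{equation}\label{cc}
(i\partial_t-H_0)S=-\int g\zeta-\int\bar g\,\partial S+\sum_{k=0}^3\cB_k[G]-E.
\end{equation}

Let $Q^{(i)}$ be the part of $Q$ with $i$ factors $\partial S$, and set
\begin{align*}
\cE&=g-\cH(u),\\
\cG&=G-f(Q^{(0)}+Q^{(1)})
=\omega Q+f(Q^{(2)}+Q^{(3)})+\hbar\Lambda+\hbar^2\partial_1\partial_2\partial_3S.
\end{align*}
We have $\cB_1[fQ^{(0)}]=\int\cH(u)\zeta$ and
$\cB_0[fQ^{(1)}]=\int\overline{\cH(u)}\,\partial S$. Let $G_d$, $\cG_d$,
$Q_d$, $\Lambda_d$ denote the parts of degree $d$ in $\zeta$. Sorting
\eqref{cc} by degree gives $E=\cB_0[G_0]$ and
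\begin{align}
\cE+S_2\bar\cE&=\cB_1[\cG_0]+\cB_0[\cG_1],\label{deg1}\\
(i\partial_t-H_0)S_n&=F_n\qquad(n\geq2),\label{degn}
\end{align}
where
\[
F_n=\sum_{k=1}^3\cB_k[G_{n-k}]+\cB_0[\cG_n]-\int\bar\cE(x)S_{n+1}(x,\cdot)dx .
\]

\subsection{The recursion}

Split every $V$ as $Vf+V\omega$. Give $f$ order $0$, $\hbar$ order $1$ and
$\omega$ order $2$, and expand formally:
\[
u=\phi+\sum_{L\geq1}u^L,\qquad\cE=\sum_{L\geq1}\cE^L,\qquad
S_n=\sum_{L\geq0}S_n^L,\qquad E=\sum_{L\geq0}E^L .
\]
The superscript is the order. At order $0$, equation \eqref{degn} with $n=2$
is the differential equation in \eqref{riccati}.

We will need kernels that are regular in time, so we switch their sources on
shortly before $t=0$. Put
\[
\kappa=\eta^{-2},\qquad\chi(t)=\chi_0(\kappa^2t),
\]
where $\chi_0$ is smooth, vanishes for $t\le-1$ and equals $1$ for $t\geq0$.
We work on $[-1,\infty)$, and all $S_n^L$ vanish for $t\le-\kappa^{-2}$. The
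kernel $\sigma=S_2^0$ is defined by
\begin{equation}\label{sigma}
i\partial_t\sigma=h\sigma+\sigma h^T+\chi(K+\sigma\bar K\sigma).
\end{equation}

The other unknowns are found by induction on $L$, and for fixed $L$ by
induction on $n$.

For $n=1$, the part of order $L$ of \eqref{deg1} expresses
$\cE^L+\sigma\overline{\cE^L}$ through terms of lower order. Then $u^L$ solves
the part of order $L$ of $(i\partial_t+\Delta)u=\cH(u)+\cE$, with $u^L(0)=0$.

For $n\geq2$ and $(n,L)\neq(2,0)$, the unknown $S_n^L$ occurs in the part of
order $L$ of $F_n$ only through $\cB_1[fQ^{(1)}]$ and $\cB_0[fQ^{(2)}]$. These
apply $\cV^0$ and $\sigma\bar K$ to each variable. The remaining terms, whose
sum we call $F_n^L$, have already been constructed. We solve
\begin{equation}\label{lin}
\Big(i\partial_t-H_0-\sum_{j=1}^n\cV_j\Big)S_n^L=\chi F_n^L,\qquad
\cV=\cV^0+\chi\sigma\bar K .
\end{equation}
For $t\geq0$, equation \eqref{cc} then holds order by order.

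We single out the solution $\Xi$ of \eqref{lin} with $n=3$ and right side
$\chi W\phi^{\otimes3}$. It is the leading part of $S_3^0$.

When $\beta\le1/3$, everything below remains valid with $\omega=0$, because in
that case we use only the first bound in \eqref{omega}.

\section{Solving The Equations / Proof of Theorem \ref{T:construct} (Part I)}
\label{S:solve}

\subsection{Norms}

Set
\begin{gather*}
\nu=\min(\lambda,\kappa),\qquad\ell=\lambda/\nu,\qquad
\epsilon=\tfrac{1-2\beta}{10},\qquad s=\tfrac12+\epsilon,\qquad
s'=\tfrac12+2\epsilon,\\
\delta=\eta\ell^\epsilon,\qquad\eta_0=1,\qquad
\eta_L=\eta\delta^{L-1}\quad(L\geq1).
\end{gather*}
Note that $\ell=1$ exactly when $\beta\le1/3$, and that
\begin{equation}\label{arith}
\hbar\lambda^2=\eta^2\le\nu^{-1},\qquad\ell^\epsilon\le\eta^{-1/10},\qquad
\eta_L\eta_{L'}\le\eta_{L+L'}.
\end{equation}

Let $Z$ stand for $\kappa^{-2}\partial_t$ or for a component of $P$, the sum
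of the gradients in all spatial variables present. On operators, $P$ acts as
the commutator with $\nabla$. We write
\[
\|F\|\preceq b\quad\text{if}\quad\|Z^\alpha F\|\le C_\alpha b
\ \text{ for every }\alpha .
\]
The fields $Z$ commute with $V$, $\omega$ and Fourier multipliers, and satisfy
the Leibniz rule in all the products of Section \ref{S:derive}. Hence every
multilinear estimate below yields the corresponding estimate with $\preceq$.

In the coordinates $x_1,x_2-x_1,\dots,x_n-x_1$ we have $P=\nabla_{x_1}$.
Sobolev's inequality therefore allows us, under $\preceq$, to raise the
exponent $q$ in a norm $L^q_{x_1}L^2$.

For momenta $p_1,\dots,p_n$ define the Fourier multipliers
\begin{gather*}
\rho_j=\big(\langle p_j/\kappa\rangle^{-1}+\ell^{-1}\big)^{-1},\qquad
\rho_*=\sum_j\rho_j,\qquad\Gamma=\prod_j\rho_j^{-s},\\
J=1+\kappa^{-2}H_0,\qquad\pi=\langle p_n\rangle^{-4}.
\end{gather*}
Then $\frac12\le\rho_j\le\ell$ and $\rho_*^2\lesssim J$. For any ball
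$B\subset\R^3$ of radius $C\lambda$,
\begin{equation}\label{int}
\int_B\rho^{-r}\lesssim\nu^3\quad(r>3),\qquad
\int_B\rho^{-r}\lesssim\lambda^3\ell^{-r}\quad(0\le r<3).
\end{equation}

A \emph{weight} is a product of real powers of these multipliers. Every weight
$M$ satisfies $M(p)\lesssim\langle p-p'\rangle^CM(p')$. It is also
\emph{regular}, meaning $|\partial^\alpha M|\lesssim\kappa^{-|\alpha|}M$, in
all variables except the one on which $\pi$ acts. The \emph{basic weights} are
\[
\rho_*^{s'}\Gamma,\qquad\rho_1^s\Gamma,\qquad\text{and, if $n=2$, also }1.
\]

With $w_{ij}=\langle\nu(x_i-x_j)\rangle^{-2}$, define
\begin{align*}
\|S\|_{\cX}&=\|S\|_{L^\infty_tL^2}+\|S\|_{L^4_tL^3_{x_1}L^2}
+\nu\sum_{i<j}\|w_{ij}S\|_{L^2_tL^2},\\
\|F\|_{\cY}&=\inf\Big\{\|F'\|_{L^1_tL^2}+\nu^{-1}\sum_{i<j}\|F_{ij}\|_{L^2_tL^2}
:F=F'+\sum_{i<j}w_{ij}F_{ij}\Big\},\\
[S]&=\|\rho_1^s\Gamma S\|_{L^\infty_tL^2\cap L^4_tL^3_{x_1}L^2},\qquad
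\br{G}=\|V^{1/2}\Gamma G\|_{L^2_tL^2}.
\end{align*}
In $\br G$, the weight $\Gamma$ acts only on the variables paired with
$\zeta$. Finally, let $v(x_1-x_2)=\int Vdx_3$. It is bounded by $C\lambda^3$
and supported in $|x_1-x_2|\le C/\lambda$.

\subsection{Linear estimates}

\begin{lemma}\label{L:trace}
Let $k\in\{2,3\}$. Let $\theta$ be a function of the differences of
$x_1,\dots,x_k$, bounded by $C\lambda^{3(k-1)/2}$ and supported where all
these differences are $O(1/\lambda)$. For any Fourier multiplier $M$,
\[
\|\theta M\|_{op}^2\lesssim\sup\int|M|^2 .
\]
The integral is over any $k-1$ of $p_1,\dots,p_k$, each in a ball of radius
$C\lambda$, with $p_1+\dots+p_k$ and the other momenta fixed. The supremum is
over the balls and the fixed momenta. If $M$ is regular in $p_1,p_2$, the same
bound holds for $\theta Mw_{12}^{-1}$.
\end{lemma}

\begin{proof}
Fix the momenta not integrated, and let $d=3(k-1)$. We may replace $\theta$ by
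a majorant whose Fourier transform is $O(\lambda^{-d/2})$ and is supported in
a ball of radius $\lambda$. By Cauchy--Schwarz,
\[
|\widehat{\theta M\psi}(q)|^2\lesssim\lambda^{-d}
\int_{|p-q|\le\lambda}|M|^2\int_{|p-q|\le\lambda}|\hat\psi|^2 .
\]
Now integrate in $q$. For the last claim, commute the polynomial $w_{12}^{-1}$
to the left of $M$. Then use $\nu\le\kappa$, and $\nu|x_1-x_2|\lesssim1$ on
the support of $\theta$.
\end{proof}

In particular, for $\mu\geq1$ and $\sR_\mu=(\mu^2+H_0)^{-1}$,
\begin{equation}\label{res}
\begin{aligned}
\|v^{1/2}\sR_\mu\|&\lesssim\mu^{-1/2},&
\|v^{1/2}\sR_\mu v^{1/2}\|&\lesssim\lambda,\\
\|V^{1/2}\sR_\mu\|&\lesssim\lambda,&
\|V^{1/2}\sR_\mu V^{1/2}\|&\lesssim\lambda^4 .
\end{aligned}
\end{equation}

\begin{lemma}\label{L:riccati}
Equations \eqref{riccati} and \eqref{sigma} have global symmetric solutions in
$L^2(\R^6)$, of operator norm at most some $c<1$. Moreover,
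\[
\|\sigma\|_{L^\infty_tL^2}\preceq1,\qquad
\big\|\|\cV\|_{op}\big\|_{L^1_t\cap L^\infty_t}\preceq1,\qquad
\sup_{t\geq0}\|\sigma-\tau\|_{L^2}\lesssim\eta .
\]
\end{lemma}

\begin{proof}
Schur's test gives $\|K\|_{op}+\|\cV^0\|_{op}\lesssim\|\phi\|_\infty^4$. By
Theorem \ref{T:hartree}, these norms are bounded in $L^1_t\cap L^\infty_t$,
and so are those of all derivatives under $P$ and $\partial_t$.

Solve the linear system
\[
i\partial_t\mathsf v=h\mathsf v+\chi K\mathsf u,\qquad
i\partial_t\mathsf u=-h^T\mathsf u-\chi\bar K\mathsf v,
\]
starting from $(\mathsf u,\mathsf v)=(1,0)$. Then $\|\mathsf u\|_{op}\lesssim1$
and $\mathsf u^*\mathsf u-\mathsf v^*\mathsf v=1$, so $\mathsf u$ stays
invertible. The operator $\sigma=\mathsf v\mathsf u^{-1}$ solves
\eqref{sigma}, and $1-\sigma^*\sigma=(\mathsf u\mathsf u^*)^{-1}$. This is the
operator bound. Symmetry follows from uniqueness. The kernel lies in $L^2$
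because $K\in L^1_tL^2$ for each $N$. The same argument applies to $\tau$.

Put $\sigma^\circ=-\chi\sR_\mu K$ and
$\tilde F=\cV^0\sigma+\sigma(\cV^0)^T+\chi\sigma\bar K\sigma$. Then
\begin{equation}\label{nf}
(i\partial_t-H_0)(\sigma-\sigma^\circ)=\tilde F-(i\partial_t+\mu^2)\sigma^\circ .
\end{equation}
We have $K=v^{1/2}K'$ with $\|K'\|_{L^2}\lesssim\|\phi\|_\infty^3$, and
similarly for its derivatives. Take $\mu=1$. By \eqref{res} and
$\|\partial_t\chi\|_{L^1}\preceq1$,
\begin{equation}\label{nfb}
\|\sigma^\circ\|_{(L^1_t\cap L^\infty_t)L^2}
+\|\partial_t\sigma^\circ\|_{L^1_tL^2}\preceq1 .
\end{equation}
Apply $Z^\alpha$ to \eqref{nf}. Since $\|\sigma\|_{op}<1$, the terms containing
$Z^\alpha\sigma$ are bounded by $C\|\phi\|_\infty^4\|Z^\alpha\sigma\|_{L^2}$.
Gronwall's inequality and induction on $\alpha$ prove the bound on $\sigma$,
and hence the bound on $\cV$.

Now take $\mu=\kappa$ and integrate \eqref{nf} over $[-\kappa^{-2},0]$. By
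\eqref{res}, $\|\sigma(0)\|_{L^2}\lesssim\kappa^{-1/2}=\eta$. For $t\geq0$,
the kernels $\sigma$ and $\tau$ solve the same equation, and Gronwall's
inequality gives the last claim.
\end{proof}

We use the following estimate of Iorio and O'Carroll \cite{IO}; see also the
proof of \cite[Theorem XIII.27]{ReedSimon}. For all pairs, whether equal,
overlapping or disjoint,
\[
\sup_{z\notin\R}\|w_{ij}(H_0-z)^{-1}w_{kl}\|_{op}\le C\nu^{-2},
\]
with $C$ independent of the number of particles. The dependence on $\nu$
follows by scaling.

By Plancherel's theorem and Kato's smoothing theorem \cite{Kato}, this gives
the retarded and the homogeneous $L^2_t$ estimates with the factors $w_{ij}$.
Combine them with the Strichartz estimate $L^4_tL^3_{x_1}$ and the
Christ--Kiselev lemma \cite{CK}. For zero initial data we obtain
\begin{equation}\label{free}
\|S\|_{\cX}\lesssim\|(i\partial_t-H_0)S\|_{\cY}.
\end{equation}
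The constant is independent of $\nu$ and grows at most polynomially in $n$.

\begin{lemma}\label{L:linear}
Let $(i\partial_t-H_0-\sum_j\cV_j)S=F$, with $S=F=0$ for $t\le-\kappa^{-2}$.
For any weight $M$,
\[
\|MJ^{-1}F\|_{\cY}\preceq b\quad\Longrightarrow\quad\|MS\|_{\cX}\preceq b .
\]
The same holds with $\cV$ replaced by $0$.
\end{lemma}

\begin{proof}
Let $\Pi_m$ project onto the unit frequency cube at $m\in\mathbb Z^3$.
Repeated commutation with $\nabla$ gives, for any $r$,
\[
\|\Pi_m\cV\Pi_{m'}\|_{op}\lesssim\langle m-m'\rangle^{-r}
\sum_{|\alpha|\le r}\|P^\alpha\cV\|_{op}.
\]
By Schur's test, the bound on $\cV$ in Lemma \ref{L:riccati} survives
conjugation by any weight.

Let $\tilde S=MJ^{-1}S$ and $\tilde F=(i\partial_t-H_0)\tilde S$. Each
$Z^\alpha\tilde S$ has zero initial data. Estimate \eqref{free}, Gronwall's
inequality and induction on $\alpha$ give
$\|\tilde S\|_{\cX}+\|\tilde F\|_{\cY}\preceq b$. Now
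\[
MS=J\tilde S=\tilde S+\kappa^{-2}(i\partial_t\tilde S-\tilde F),
\]
so it remains to estimate $\kappa^{-2}\tilde F$ in $\cX$.

Since $\nu\le\kappa$, the $L^1_tL^2$ norms of $\tilde F$ and
$\kappa^{-2}\partial_t\tilde F$ on any interval of length $\kappa^{-2}$ are
$\preceq b$. Hence $\|\tilde F\|_{L^\infty_tL^2}\preceq\kappa^2b$. Pairing
$\tilde F$ with its decomposition in $\cY$ then gives
$\|\tilde F\|_{L^2_tL^2}\preceq\kappa b$. These two bounds and Sobolev's
inequality show that $\|\kappa^{-2}\tilde F\|_{\cX}\preceq b$.
\end{proof}

\subsection{Multilinear estimates}

By Sobolev's inequality, $[S]\preceq b$ controls the function
$\|\rho_1^s\Gamma S(t,x_1,\cdot)\|_{L^2}$ in $L^\infty_t(L^2\cap L^\infty)$ and
in $L^4_t(L^3\cap L^\infty)$. Place two factors in $L^4_tL^\infty_x$ and one in
$L^\infty_tL^2_x$. This gives
\begin{equation}\label{prod}
\br{\partial_1S\,\partial_2S'\,\partial_3S''}\preceq bb'b''
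\quad\text{if}\quad[S]\preceq b,\ [S']\preceq b',\ [S'']\preceq b''.
\end{equation}
Any factor may be replaced by a function of one variable, such as $\phi$ or
$u^L$.

\begin{lemma}\label{L:source}
Suppose that $\br G\preceq b$, and that each factor $\bar u$ in $\cB_k$ is a
function with $[\bar u]\preceq1$. Then
\[
\|\Gamma\cB_k[G]\|_{(L^1_t\cap L^2_t)L^2}\preceq b\qquad(k=0,1).
\]
For every basic weight $M$,
\[
\|MJ^{-1}\cB_k[G]\|_{\cY}\preceq c_kb,\qquad
(c_0,c_1,c_2,c_3)=(1,1,\nu^{1/2},\nu^2).
\]
\end{lemma}

\begin{proof}
For $k\le1$, use Cauchy--Schwarz and put two factors $\bar u$ in
$(L^4_t\cap L^\infty_t)L^\infty_x$. The second claim for these $k$ follows
because $MJ^{-1}\lesssim\Gamma$.

Let $k\geq2$, and consider the term with created variables $x_1,\dots,x_k$.
After the weights $\rho^{-s}$ are applied to the spectators, it has the form
$v^{1/2}F'$ or $V^{1/2}F'$, with $\|F'\|_{L^2_tL^2}\preceq b$. If
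$M\lesssim\rho_*^{s'}\Gamma$, the square of the remaining multiplier is at most
$C\rho_*^{2s'-4}\prod_{j\le k}\rho_j^{-2s}$.

For $k=2$ this is $O(\rho_1^{-4+2\epsilon})$, and the same is true when $M=1$.
For $k=3$ the exponents add up to $-6-2\epsilon$, so it is
$O\big(\sum_{i<j\le3}(\rho_i\rho_j)^{-3-\epsilon}\big)$. By \eqref{int} and the
adjoint of Lemma \ref{L:trace}, the $\cY$ norm is
$\preceq\nu^{-1}\nu^{3(k-1)/2}b$.
\end{proof}

\begin{lemma}\label{L:contract}
If $\|\rho_*^{s'}\Gamma S\|_{\cX}\preceq b$, then
\[
\Big\|v^{1/2}\prod_{j\geq3}\rho_j^{-s}S\Big\|_{L^2_tL^2}
\preceq\lambda^2\nu^{-3/2}b,\qquad
\br{\partial_1\partial_2\partial_3S}\preceq\lambda^4\nu^{-2}\ell^\epsilon b .
\]
For $n=3$, the first estimate also holds when $\rho_3^{-s}$ is replaced by
$\pi$ in both the hypothesis and the conclusion.
\end{lemma}

\begin{proof}
We have $\|w_{12}\rho_*^{s'}\Gamma S\|_{L^2_tL^2}\preceq b/\nu$. Apply Lemma
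\ref{L:trace} to the multipliers
\[
(\rho_1\rho_2)^s\rho_*^{-s'}\lesssim\ell^{1/2},\qquad
(\rho_1\rho_2\rho_3)^s\rho_*^{-s'}\lesssim\ell^{1+\epsilon}.
\]
The resulting operator norms are $O(\lambda^{3/2}\ell^{1/2})$ and
$O(\lambda^3\ell^{1+\epsilon})$.
\end{proof}

\subsection{Apriori estimates of the corrections}

The kernels $\sigma$ and $\Xi$ are driven by the condensate alone and need
separate bounds.

\begin{lemma}\label{L:special}
For every basic weight $M$,
\begin{gather*}
\|M\sigma\|_{\cX}\preceq\nu^{1/2},\qquad\|M\Xi\|_{\cX}\preceq\nu^2,\qquad
\|\rho_*^{s'}(\rho_1\rho_2)^{-s}\pi\,\Xi\|_{\cX}\preceq\nu^{1/2},\\
[\sigma]\preceq1,\qquad[\Xi]\preceq\nu,\qquad
\|\Xi\|_{L^\infty_tL^2}\preceq\lambda .
\end{gather*}
\end{lemma}

\begin{proof}
The sources $K$ and $W\phi^{\otimes3}$ are $\cB_2$ and $\cB_3$ of
$f\phi^{\otimes3}$. The term $\tilde F$ in \eqref{nf} satisfies
$\|\tilde F\|_{L^1_tL^2}\preceq1$. So the first two bounds follow from Lemmas
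\ref{L:linear} and \ref{L:source}.

For the third, the square of the weight times $J^{-1}$ is
$O(\rho_1^{-4+2\epsilon}\langle p_3\rangle^{-8})$. Its integral in $p_1,p_3$ is
$O(\nu^3)$, so the source has $\cY$ norm $\preceq\nu^{1/2}$. The bound on
$[\sigma]$ follows from \eqref{nf}, \eqref{nfb} and \eqref{free}.

Finally, let $\Xi^\circ=-\chi\sR_1W\phi^{\otimes3}$. The difference
$\Xi-\Xi^\circ$ solves \eqref{lin} with right side
$-(i\partial_t+1-\sum_j\cV_j)\Xi^\circ$. Since
$1+H_0\geq\langle p_2\rangle\langle p_3\rangle$, Lemma \ref{L:trace} gives
\[
\|(\rho_2\rho_3)^{-s}\sR_1V^{1/2}\|_{op}\lesssim
\sup_B\int_B\rho^{-2s}\langle p\rangle^{-2}dp\lesssim\nu .
\]
Here we used $2s>1$. Thus $(\rho_2\rho_3)^{-s}\Xi^\circ$ satisfies \eqref{nfb}
with $\nu$ in place of $1$, and Lemma \ref{L:linear} yields $[\Xi]\preceq\nu$.
Without the weight, \eqref{res} gives $\lambda$ in place of $\nu$. This proves
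the last bound.
\end{proof}

\begin{proposition}\label{P:main}
For $L\geq1$,
\[
\|\cE^L\|_{(L^1_t\cap L^2_t)L^2}+\|u^L\|_{L^\infty_tL^2\cap L^2_tL^6}
\preceq\nu^{-1}\eta_L .
\]
For every basic weight $M$ and every $(n,L)\neq(2,0),(3,0)$ with $n\geq2$,
\[
\|MS_n^L\|_{\cX}\preceq\nu^{n-2}\eta_L,\qquad
\|M(S_3^0-\Xi)\|_{\cX}\preceq\nu^{1/2}.
\]
\end{proposition}

\begin{proof}
We follow the recursion. The main claim is that all terms of order $L$ formed
from previously constructed coefficients satisfy
\begin{align}
\br{G_d}&\preceq\nu^{d-1}\eta_L&&\text{if }(d,L)\neq(0,0),\label{G}\\
\br{\cG_d}&\preceq\nu^{d-2}\eta_L&&\text{if }d\geq1.\label{cG}
\end{align}
There is one exception to \eqref{cG}. For the terms
$\hbar\phi\,\partial^2\Xi$, which have $d=1$, we claim it only with $\pi$ in
place of $\Gamma$.

\emph{Products.} By the induction hypothesis and Lemma \ref{L:special}, a
factor of $U$ of degree $d$ and order $L$ has $[\,\cdot\,]$ norm
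$\preceq\nu^{d-1}\eta_L$, unless it is $\phi$, which has norm $\preceq1$. By
\eqref{prod}, a term of $Q$ with $r$ factors other than $\phi$ has norm
$\preceq\nu^{d-r}\eta_L$. A factor $\omega$ contributes
$\eta^4\le\nu^{-1}\eta_2$, and so raises $r$ by one. This proves \eqref{G} and
\eqref{cG} for these terms.

\emph{Pair contractions.} Call $\sigma$ and $\Xi$ \emph{special}. Call
$S_3^0-\Xi$ and all other $S_n^L$ \emph{ordinary}. By Lemma \ref{L:contract}
and \eqref{arith}, an ordinary $\hbar\,\partial^2S_{d+2}^L$ has size
\[
\eta^2\nu^{-3/2}\nu^{d}\eta_L\le\nu^{d-2}\eta_{L+1}.
\]
The special ones have sizes $\eta^2\nu^{-1}$ (for $d=0$) and $\eta^2\nu^{1/2}$
(for $d=1$). Both are at most $\nu^{d-1}\eta_1$.

Multiply by the remaining factor of $U$, estimated in $L^\infty_tL^\infty_x$.
We obtain $\nu^{d-2}\eta_L$, where $d$ and $L$ now refer to the product,
unless a special kernel is multiplied by $\phi$. In that case we obtain
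\eqref{G}. Nothing more is claimed for $\sigma$, since $d=0$. For $\Xi$, the
third bound of Lemma \ref{L:special} gives the size $\eta^2\nu^{-1}$ with the
weight $\pi$, as claimed.

\emph{Triple contractions.} An ordinary $\hbar^2\partial^3S_{d+3}^L$ has size
\[
\eta^4\nu^{-2}\ell^\epsilon\nu^{d+1}\eta_L\le\nu^{d-2}\eta_{L+2}.
\]
For $\Xi$ we have $d=0$, and the size is
$\eta^4\ell^\epsilon\le\nu^{-1}\eta_2$. This completes the proof of \eqref{G}
and \eqref{cG}.

\emph{The step $n\geq2$.} We have $c_k\le\nu^{k-1}$ for $k\geq1$, and each
$\bar u^{L'}$ in $\cB_k$ contributes $\nu^{-1}\eta_{L'}$. By Lemma
\ref{L:source}, \eqref{G} and \eqref{cG}, every term $\cB_k$ of $F_n^L$ is
therefore bounded by $\nu^{n-2}\eta_L$ in the norm required by Lemma
\ref{L:linear}. The only exceptions are $K$ and $W\phi^{\otimes3}$, the
sources of $\sigma$ and $\Xi$.

The last term of $F_n$, weighted by $\Gamma$, is bounded in
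$(L^1_t\cap L^2_t)L^2$ by $\nu^{-1}\nu^{n-1}\eta_L$. Lemma \ref{L:linear} now
gives the bound on $S_n^L$. The sources of $S_3^0-\Xi$ are terms $\cB_k$ with
$k\le2$ whose arguments contain only $\phi$ and $\partial\sigma$. They have
size $\nu^{1/2}$.

\emph{The step $n=1$.} For a function of one variable $P=\nabla$, so under
$\preceq$ the weights $\Gamma$ and $\pi$ can be removed. Lemma \ref{L:source}
bounds the part of order $L$ of the right side of \eqref{deg1} by
$\nu^{-1}\eta_L$ in $(L^1_t\cap L^2_t)L^2$. The same bound holds for the terms
$S_2^{L'}\overline{\cE^{L-L'}}$ with $0<L'<L$, by the weight $M=1$. Since
$\|\sigma\|_{op}\le c<1$, we can solve for $\cE^L$ and its derivatives.

The linearization of $\cH$ at $\phi$ is bounded on $H^k$ by
$C\|\phi\|_{W^{k,\infty}}^4\in L^1_t$. The other terms in the equation for
$u^L$ are $O(\nu^{-1}\eta_L)$ in $L^1_tH^k$. Gronwall's inequality and the
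endpoint Strichartz estimate \cite{KT} bound $u^L$ in
$L^\infty_tH^k\cap L^2_tW^{k,6}$. The derivatives
$(\kappa^{-2}\partial_t)^ju^L$ are then read off from the equation.
\end{proof}

\section{Error Estimates / Proof of Theorem \ref{T:construct} (Part II)}
\label{S:error}

From now on $t\geq0$. Fix a large integer $L_0$. Let $u$, $S_n$ and $E$ be the
sums of their coefficients of order at most $L_0$, and put
$\cE=(i\partial_t+\Delta)u-\cH(u)$. In this section, exponents $C$ in $N^C$ do
not depend on $L_0$, although implicit constants may.

\subsection{The condensate}

Proposition \ref{P:main} does not yet show that $u$ is close enough to $\phi$.
This is where the scattering equation enters.

\begin{proposition}\label{P:cond}
If $L_0$ is large, then $\|u-\phi\|_{L^\infty_tL^2}\lesssim\hbar\lambda$.
\end{proposition}

\begin{proof}
By the estimates above, the truncated sums satisfy \eqref{deg1}, and
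\eqref{degn} for $n\le4$, up to errors $\preceq N^C\delta^{L_0}$. These errors
are measured in $L^1_tL^2$ and $L^2_tL^2$ respectively. They are negligible
for large $L_0$, and we omit them.

For $j\in\{0,1\}$, let $\pi$ act on the last variable if $j=1$, and be the
identity if $j=0$. We shall prove
\begin{equation}\label{goal}
\|V^{1/2}\pi\cG_j\|_{L^2_tL^2}\preceq\hbar\lambda,\qquad
\cG_j=\omega Q_j+\hbar\Lambda_j+\hbar^2S_{3+j}.
\end{equation}
As in the step $n=1$ above, \eqref{goal} implies
$\|\cE\|_{L^1_tL^2}\lesssim\hbar\lambda$. The proposition then follows from
Gronwall's inequality, because
\[
\|\cH(u)-\cH(\phi)\|_{L^2}\lesssim
(\|u\|_\infty^4+\|\phi\|_\infty^4)\|u-\phi\|_{L^2}.
\]

The terms $\hbar\Lambda_j$ satisfy the bound in \eqref{goal} once we know that
\begin{equation}\label{pair}
\|v^{1/2}\pi S_{2+j}\|_{L^2_tL^2}\preceq\lambda .
\end{equation}
Lemma \ref{L:special}, Proposition \ref{P:main} and $\nu\eta\le\nu^{1/2}$ give
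\begin{align}
\|w_{12}\rho_*^{s'}(\rho_1\rho_2)^{-s}\pi S_{2+j}\|_{L^2_tL^2}
&\preceq\nu^{-1/2},\label{low2}\\
\|w_{12}\rho_*^{s'}\Gamma S_{3+j}\|_{L^2_tL^2}&\preceq\nu.\label{low3}
\end{align}

If $\beta\le1/3$, then $\nu=\lambda$. The proof of Lemma \ref{L:contract} gives
\eqref{pair}. It also bounds $\hbar^2S_{3+j}$ by $\eta^4$, and \eqref{omega}
does the same for $\omega Q_j$. Since $\eta^4\le\hbar\lambda$ in this range,
\eqref{goal} follows.

Assume now that $\beta>1/3$, so that $\nu=\kappa$. With $\sR=\sR_\kappa$,
equation \eqref{degn} reads
\begin{equation}\label{ell}
S_n=\sR(\kappa^2+i\partial_t)S_n-\sR F_n .
\end{equation}
Let $n=q+j$ with $q\in\{2,3\}$. We say that a term of $\pi F_n$ has \emph{type}
$k$ if exactly $k$ of $x_1,\dots,x_q$ are created. The term containing
$\bar\cE$ has type $0$.

Since $\pi$ maps $L^1(\R^3)$ to $L^2(\R^3)$,
\[
\|\pi(V^{1/2}\psi)\|_{L^2_{x_3}}\lesssim v^{1/2}\|\psi\|_{L^2_{x_3}},\qquad
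\|\pi(v^{1/2}\psi)\|_{L^2_{x_2}}\lesssim\|\psi\|_{L^2_{x_2}}.
\]
So a created variable on which $\pi$ acts costs no power of $\lambda$. Recall
also that $\br{G_0},\br{G_1}\preceq1$ and $\br{G_2}\preceq\nu$. Together with
the bounds in the proof of Proposition \ref{P:main}, this shows that the terms
of type at most $1$ satisfy
\begin{equation}\label{type1}
\|(\rho_1\cdots\rho_q)^{-s}\pi F\|_{L^2_tL^2}\preceq\nu^{n-2}.
\end{equation}

\emph{Step I: $q=2$.} We have
$\sR(\rho_1\rho_2)^s\lesssim\kappa^{-2}\rho_1^{-1/2}$. By Lemma \ref{L:trace}
and \eqref{int}, the operator $v^{1/2}\sR(\rho_1\rho_2)^s$ has norm
$O(\lambda\nu^{-3/2})$. The same holds after multiplying it on the right by
$\rho_*^{-s'}w_{12}^{-1}$.

By \eqref{low2}, the first term of \eqref{ell} contributes
$\lambda\nu^{-3/2}\kappa^2\nu^{-1/2}=\lambda$ to \eqref{pair}. By
\eqref{type1}, the terms of type at most $1$ contribute at most
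$\lambda\nu^{-1/2}$. The terms of type $2$ are of the form $v^{1/2}F'$ with
$\|F'\|_{L^2_tL^2}\preceq1$, and contribute $\lambda$ by \eqref{res}. This
proves \eqref{pair}.

\emph{Step II: $q=3$.} Apply $V^{1/2}\pi$ to \eqref{ell}. By Lemma
\ref{L:trace} and \eqref{low3}, the first term is
$\preceq\lambda\ell^{1+\epsilon}\kappa^2\nu\le\lambda^3\nu$ in $L^2_tL^2$.

We remove the weights from the terms of types at most $1$ and $2$. Their
unweighted norms are, respectively,
\[
\preceq\ell^{3s}\nu^2\le\lambda^2\qquad\text{and}\qquad
\preceq\lambda^{3/2}\ell^s\nu=\lambda^2\nu^{1/2}\ell^\epsilon\le\lambda^2\nu .
\]
By \eqref{res}, they also contribute at most $\lambda^3\nu$. The only term of
type $3$ is $V\pi G_j$. Since $\hbar^2\lambda^3\nu=\hbar\lambda$, we obtain
\begin{equation}\label{id1}
\hbar^2\pi S_{3+j}=-\hbar^2\sR V\pi G_j+r_1,\qquad
\|V^{1/2}r_1\|_{L^2_tL^2}\preceq\hbar\lambda .
\end{equation}

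\emph{Step III.} Let $\psi=\pi Q_j$. The scattering equation gives
\[
(\kappa^2+H_0)(\omega\psi)=\hbar^2Vf\psi+\kappa^2\omega\psi
-2\nabla\omega\cdot\nabla\psi+\omega H_0\psi .
\]
The function $\psi$ is a sum of products of two factors $u$ with either $u$ or
$\pi S_2(x,y)$. Two derivatives of the last factor are bounded in $L^2$, since
$\nabla_x=P-\nabla_y$ and $\pi$ absorbs $\nabla_y$.

By \eqref{omega}, the last three terms on the right are therefore
$\preceq\hbar^2(\lambda\kappa^2+\lambda^2)\lesssim\hbar^2\lambda^2\nu$ in
$L^2_tL^2$. Using \eqref{res} once more,
\begin{equation}\label{id2}
\omega\pi Q_j=\hbar^2\sR Vf\pi Q_j+r_2,\qquad
\|V^{1/2}r_2\|_{L^2_tL^2}\preceq\hbar\lambda .
\end{equation}
Add \eqref{id1} and \eqref{id2}, and use $G_j-fQ_j=\cG_j$. This yields
\[
\pi\cG_j=-\hbar^2\sR V\pi\cG_j+\hbar\pi\Lambda_j+r_1+r_2 .
\]
Since $\hbar^2\|V^{1/2}\sR V^{1/2}\|\lesssim\eta^4\ll1$, the first term on the
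right can be absorbed. This proves \eqref{goal}.
\end{proof}

\subsection{The Fock space vector}

Let $T_n^L=N^{1-n/2}S_n^L$. We have
$(\rho_*^{s'}\Gamma)^{-1}\lesssim\ell^{1/2+(n-2)s}$ and
$\nu\ell^s/\sqrt N=\delta\ell^{-1/2}$. Hence Proposition \ref{P:main} and
Lemma \ref{L:special} give
\begin{equation}\label{T}
\|T_n^L\|_{L^\infty_tL^2}\lesssim\delta^{n-2}\eta_L\le\delta^{(n-2+2L)/2}.
\end{equation}
For $n=2$ we used the weight $M=1$. For $(n,L)=(3,0)$ they give the better
bound $\eta+\delta\nu^{-1/2}\lesssim\eta$. Since $\delta^2\le\eta$, it follows
that
\begin{equation}\label{Teta}
\|T_n^L\|_{L^\infty_tL^2}\lesssim\eta\qquad\text{for all }(n,L)\neq(2,0).
\end{equation}

Define $\Phi_j$ by the formal power series
\[
\sum_{j\geq0}z^j\Phi_j=\exp\Big(\sum_{(n,L)\neq(2,0)}
\frac{z^{n-2+2L}}{n!}\int T_n^L\,a_1^*\cdots a_n^*\Big)\Omega_\sigma .
\]
Each $\Phi_j$ is a polynomial in creation operators applied to
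$\Omega_\sigma$.

Let $\mathcal K$ be the operator that counts the pairs with
$|x_i-x_j|\le C_0/\lambda$, where $C_0$ is so large that this holds on the
support of $V$. Put
\[
\|\Phi\|_*=\|\Phi\|_{L^\infty_t\cF}+\|\mathcal K^{1/2}\Phi\|_{L^2_t\cF}.
\]
We claim that, for some $r>1$,
\begin{equation}\label{Phij}
\|r^{\cN}\Phi_j\|_*\lesssim N^C\delta^{j/2}.
\end{equation}
For the first part of the norm, this follows from \eqref{gauss} and \eqref{T}.

For the second part, commute $a_xa_y$ through the creation operators and the
exponential in $\Omega_\sigma$. If both annihilators hit the same kernel, we
use its $w_{12}$ norm and Lemma \ref{L:trace}. If they hit two kernels, we use
the $L^4_tL^4_xL^2$ norm of each, which is controlled by $[\,\cdot\,]$. These
one or two kernels satisfy \eqref{T} in these norms with a loss of at most
$N^C$. All the other kernels are estimated by \eqref{T} itself. This proves
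\eqref{Phij}.

Next write $\cL-NE=H_0+\cL''+\cL'$, where $\cL''=\hbar^2\sum_{i<j<k}V_{ijk}$
is the term of \eqref{gen} with six field operators. Let
$n_0=\lceil\log^2N\rceil$. For vectors supported in $\cN\le n_0+3$,
\begin{equation}\label{crude}
\|\cL'\Phi\|_{L^1_t\cF}\lesssim N^C\|\Phi\|_* .
\end{equation}
Indeed, $g\in L^1_tL^2$ and $E\in L^1_t$. An interaction term with at least
two factors $u$ or $\bar u$ has operator norm at most $N^C\|u\|_\infty^2$ on
these sectors. A term with one such factor annihilates a close pair, so it is
bounded by $N^C\|u\|_\infty\|\mathcal K^{1/2}\Phi\|$. Finally,
$u\in L^2_tL^\infty_x$.

In $\cL-NE$, replace $N$ by $N/z^2$ and $V$ by $Vf+z^4V\omega$. Replace $u^L$
and $E^L$ by $z^{2L}u^L$ and $z^{2L}E^L$. The negative powers of $z$ cancel by
\eqref{hartree} and the definition of $E^0$, so we obtain a polynomial
$\sum_{i\geq0}z^i\cL_i$.

The part of $\cL_i$ coming from $\cL'$ satisfies \eqref{crude} with an extra
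factor $\delta^{i/2}$. This follows from Proposition \ref{P:main} and the bound
$\|E^L\|_{L^1_t}\lesssim\eta_L$ given by Lemma \ref{L:source}. The part coming
from $\cL''$ occurs only for $i=4,8$.

Since \eqref{cc} holds order by order,
$i\partial_t\Phi_j=\sum_{i\le j}\cL_i\Phi_{j-i}$ for $j\le L_0$. Therefore
\[
(i\partial_t-\cL+NE)\sum_{j\le L_0}\Phi_j
=-\sum_{j\le L_0<i+j}\cL_i\Phi_j .
\]
Let $\Phi^\sharp=\mathbf 1(\cN\le n_0)\sum_{j\le L_0}\Phi_j$. The cutoff
commutes with $H_0+\cL''$. By \eqref{Phij} and \eqref{crude}, its commutator
with $\cL'$ contributes $O(N^Cr^{-n_0})$, which is smaller than any power of
$N$.

Write $\tilde w_{ij}=\langle\lambda(x_i-x_j)\rangle^{-2}$ and
$\varepsilon=N^C\delta^{L_0/2}$, where $C$ may increase from line to line. We
have shown that
\[
(i\partial_t-\cL+NE)\Phi^\sharp=r'+r'',\qquad
\|r'\|_{L^1_t\cF}\lesssim\varepsilon .
\]
Here $r''$ comes from $\cL''$ and is supported in $\cN\le n_0$. In each sector
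it has the form $\sum\tilde w_{ij}F_{ij}$, with
$\|F_{ij}\|_{L^2_tL^2}\lesssim\varepsilon$.

The term $r''$ is only square integrable in time, so we remove it by solving
\[
(i\partial_t-H_0-\cL'')\Phi^\flat=-r'',\qquad\Phi^\flat(0)=0 .
\]
In the sector with $n\le n_0$ particles, we can write
$\cL''=\sum\tilde w_{ij}q_{ij}\tilde w_{ij}$ with
$|q_{ij}|\lesssim n\hbar^2\lambda^6$. Use \eqref{free} with $\lambda$ in place
of $\nu$. Then $\cL''$ maps $\cX$ to $\cY$ with norm $O(n_0^C\eta^4)$, which
tends to $0$. It can thus be absorbed, and
$\|\Phi^\flat\|_*\lesssim\varepsilon$.

For $\Phi=\Phi^\sharp+\Phi^\flat$, estimate \eqref{crude} now gives
\[
\|(i\partial_t-\cL+NE)\Phi\|_{L^1_t\cF}
=\|r'+(-\cL')\Phi^\flat\|_{L^1_t\cF}\lesssim\varepsilon .
\]
Since $\delta\le\eta^{9/10}$, choosing $L_0$ large makes
$\varepsilon\le N^{-j}$.

Undoing the conjugation gives \eqref{resid}, with $e$ equal to $NE$ plus a real
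scalar. The vector $\Phi$ has boundedly many particles, so this step is
justified by approximation with vectors in the domain of $H_0$.

Finally, \eqref{gauss} and \eqref{Teta} give $\|\Phi-\Omega_\sigma\|\lesssim\eta$,
and Lemma \ref{L:riccati} gives $\|\Omega_\sigma-\Omega_\tau\|\lesssim\eta$.
With Proposition \ref{P:cond}, this proves \eqref{close} and completes the
proof of Theorem \ref{T:construct}. \qed

\subsection{The proof of Theorem \ref{T:main}}

Apply Theorem \ref{T:construct} with $j=1$. Let $\Psi=D(\sqrt Nu)\Phi$ and
$c(t)=\exp(-i\int_0^te)$. Duhamel's formula gives
\[
\|c(t)\Psi(t)-e^{-itH_N}\Psi(0)\|\le CN^{-1}\sup_{[0,t]}|c| .
\]
By \eqref{close}, $\frac12\le\|\Psi\|\le C$. So this inequality first shows
that $c$ is bounded, and then that its left side is $O(N^{-1})$.

Since $\tau(0)=0$, we have $\Psi(0)=D(\sqrt N\phi_0)\Omega+O(\eta)$. Moreover,
$D(\sqrt Nu)$ equals $D(\sqrt N\phi)D(\sqrt N(u-\phi))$ up to a phase, and
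\[
\|(D(\sqrt N(u-\phi))-1)\Omega_\tau\|\lesssim
\sqrt N\|u-\phi\|_{L^2}\|(\cN+1)^{1/2}\Omega_\tau\|\lesssim\eta .
\]
Thus the exact evolution is within $O(\eta)$ of a multiple of
$\boldsymbol\psi_{GMM}$. Both are unit vectors, so the multiple can be replaced
by its phase. Negative times follow by complex conjugation. \qed

\section{The Optimality of The Estimate / Proof of Theorem \ref{T:lower}}
\label{S:lower}

In this section $u$ solves \eqref{hartree} with $V$ in place of $W$. Up to a
phase, the exact evolution equals $D(\sqrt Nu)\Phi$, where $\Phi(0)=\Omega$
and $\Phi$ is generated by \eqref{gen} without its scalar term. The terms of
\eqref{gen} that are linear in $a,a^*$ cancel.

On any fixed finite set of sectors, an interaction term with $k$ creation and
$l$ annihilation operators has norm $O(b_kb_l)$, where
\[
(b_0,b_1,b_2,b_3)=(N^{1/2},\,1,\,\lambda^{3/2}N^{-1/2},\,\lambda^3N^{-1}).
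\]
All remaining terms are therefore $O(\lambda^2\vartheta)$, with
$\vartheta=\lambda^{-1/2}+\eta\le2$. Those with $k+l$ odd are
$O(\lambda^2\eta)$.

Fix $j_0\geq2$ with $\vartheta^{j_0}\lesssim\eta$. This is possible because
either $\eta=1$ or $\vartheta$ decays like a power of $N$. Let
$t=\gamma\lambda^{-2}$ with $\gamma\le1$, and expand $\Phi(t)$ in the Dyson
series around $H_0$, keeping the terms of order less than $j_0$. By unitarity
the remainder is $O((\gamma\vartheta)^{j_0})$.

It follows that $\|\Phi(t)-\Omega\|\lesssim\gamma$. Up to an error
$O(\gamma^2\eta)$, the part of $\Phi(t)$ with an odd number of particles is the
three-particle function
\[
-\frac{i}{\sqrt{6N}}\int_0^te^{-i(t-t')H_0}Vu(t')^{\otimes3}dt' .
\]

Rescale the relative coordinates unitarily by $\lambda$. Then
$\lambda^{-3}Vu(t')^{\otimes3}$ converges in $L^2$ to the nonzero function
$v_3\otimes\phi_0^3$, uniformly for $t'\le\lambda^{-2}$. The propagator becomes
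a free evolution over times at most $\gamma$. By strong continuity, for small
$\gamma$ and large $N$ the displayed function has norm at least $c\gamma\eta$,
with $c$ independent of $\gamma$. So the components of $\Phi(t)$ satisfy
\[
\|\Phi^{(3)}\|\geq c\gamma\eta-C\gamma^2\eta,\qquad
\|\Phi^{(1)}\|\le C\gamma^2\eta .
\]

The operators $D(\xi)$ preserve the class of Gaussian vectors, so it suffices
to bound $d=\|\Phi(t)-\Theta\|$ from below for Gaussian $\Theta$. We may assume
that $d\le1/4$ and, taking $\gamma$ small, that $\|\Theta-\Omega\|\le1/2$.

Write $\Theta=c'e^{a^*(\xi)}\Omega_{\tau'}$, with $a^*(\xi)=\int\xi a^*$. Then
$\Theta^{(0)}=c'$, $\Theta^{(1)}=c'\xi$, and
\[
\Theta^{(3)}=a^*(\xi)\Theta^{(2)}-\tfrac13c'a^*(\xi)^3\Omega .
\]
Hence $\|\Theta^{(3)}\|\le C\|\Theta^{(1)}\|$, which gives
$c\gamma\eta\le C\gamma^2\eta+Cd$. Fixing $\gamma$ small proves the theorem.
\qed

\section{The Long Time Behavior of The Hartree Equation / Proof of Theorem
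\ref{T:hartree}}\label{S:hartree}

As in \cite{NS}, we treat \eqref{hartree} as a perturbation of the energy
critical NLS. Let $b_0=\frac12\int v_3\geq0$, and let $\psi$ solve
\[
(i\partial_t+\Delta)\psi=b_0|\psi|^4\psi,\qquad\psi(0)=\phi_0 .
\]
Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT} proved that $\psi$
is global and that its $\dot H^1$ Strichartz norms on $\R\times\R^3$ are
finite. These include the norm $L^4_tL^\infty_x$; see Theorem 1.1 and Lemmas
3.1 and 3.12 there.

The nonlinearity $\cH$ is an average of products of five translates, with
$\|W\|_{L^1(\R^6)}\lesssim1$. The Moser product estimate gives
\begin{equation}\label{tame}
\|\cH(u)\|_{H^k}+\||u|^4u\|_{H^k}\le C_k\|u\|_\infty^4\|u\|_{H^k}.
\end{equation}
By Gronwall's inequality and the Strichartz estimates \cite{KT}, a solution of
either equation that is bounded in $L^4_tL^\infty_x$ is bounded in
$L^\infty_tH^k\cap L^2_tW^{k,6}$ for every $k$. In particular this applies to
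$\psi$.

The translations in $\cH$ have length $O(\lambda^{-1})$. Also
$\frac12\int W=b_0+O(\eta^4)$, with no error if $W=V$. Hence
\[
\|\cH(\psi)-b_0|\psi|^4\psi\|_{L^1_tH^2}=o(1)\qquad(N\to\infty).
\]
For $r=\phi-\psi$, the product estimate gives
\[
\|\cH(\psi+r)-\cH(\psi)\|_{H^2}\lesssim
\big(\|\psi\|_{W^{2,\infty}}^4+\|r\|_\infty^4\big)\|r\|_{H^2}.
\]

Consider an interval containing $0$ on which $\|r\|_{L^4_tL^\infty_x}\le1$.
There, Gronwall's inequality and the Strichartz estimates give
\[
\|r\|_{L^\infty_tH^2}+\|r\|_{L^4_tW^{2,3}}=o(1),
\]
uniformly in the length of the interval. Since $W^{2,3}\subset L^\infty$, local
well-posedness in $H^2$ and a continuity argument extend this to all of $\R$
for large $N$.

Thus $\phi$ is bounded in $L^4_tL^\infty_x$, and \eqref{tame} gives the theorem
for $j=0$. The time derivatives follow from the equation. \qed

\begin{thebibliography}{99}

\bibitem{BCS} C. Boccato, S. Cenatiempo and B. Schlein, \emph{Quantum many-body
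fluctuations around nonlinear Schr\"odinger dynamics}, Ann. Henri Poincar\'e
\textbf{18} (2017).

\bibitem{BPPS} L. Bo{\ss}mann, S. Petrat, P. Pickl and A. Soffer, \emph{Beyond
Bogoliubov dynamics}, Pure Appl. Anal. \textbf{3} (2021).

\bibitem{BNNS} C. Brennecke, P. T. Nam, M. Napi\'orkowski and B. Schlein,
\emph{Fluctuations of $N$-particle quantum dynamics around the nonlinear
Schr\"odinger equation}, Ann. Inst. H. Poincar\'e C \textbf{36} (2019).

\bibitem{CAS} L. S. Cederbaum, O. E. Alon and A. I. Streltsov,
\emph{Coupled-cluster theory for systems of bosons in external traps}, Phys.
Rev. A \textbf{73} (2006); arXiv:cond-mat/0511430.

\bibitem{CP} T. Chen and N. Pavlovi\'c, \emph{The quintic NLS as the mean field
limit of a Boson gas with three-body interactions}, J. Funct. Anal.
\textbf{260} (2011).

\bibitem{Chen} X. Chen, \emph{Second order corrections to mean field evolution
for weakly interacting Bosons in the case of three-body interactions}, Arch.
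Ration. Mech. Anal. \textbf{203} (2012); arXiv:1011.5997.

\bibitem{CH} X. Chen and J. Holmer, \emph{The derivation of the $\mathbb T^3$
energy-critical NLS from quantum many-body dynamics}, Invent. Math.
\textbf{217} (2019).

\bibitem{CK} M. Christ and A. Kiselev, \emph{Maximal functions associated to
filtrations}, J. Funct. Anal. \textbf{179} (2001).

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao,
\emph{Global well-posedness and scattering for the energy-critical nonlinear
Schr\"odinger equation in $\R^3$}, Ann. of Math. \textbf{167} (2008).

\bibitem{GM} M. Grillakis and M. Machedon, \emph{Pair excitations and the mean
field approximation of interacting Bosons, II}, arXiv:1509.05911.

\bibitem{GMM1} M. Grillakis, M. Machedon and D. Margetis, \emph{Second-order
corrections to mean field evolution of weakly interacting Bosons. I}, Comm.
Math. Phys. \textbf{294} (2010).

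\bibitem{GMM2} M. Grillakis, M. Machedon and D. Margetis, \emph{Second-order
corrections to mean field evolution of weakly interacting Bosons. II}, Adv.
Math. \textbf{228} (2011).

\bibitem{Hepp} K. Hepp, \emph{The classical limit for quantum mechanical
correlation functions}, Comm. Math. Phys. \textbf{35} (1974).

\bibitem{IO} R. J. Iorio and M. O'Carroll, \emph{Asymptotic completeness for
multi-particle Schroedinger Hamiltonians with weak potentials}, Comm. Math.
Phys. \textbf{27} (1972).

\bibitem{Kato} T. Kato, \emph{Wave operators and similarity for some
non-selfadjoint operators}, Math. Ann. \textbf{162} (1966).

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J.
Math. \textbf{120} (1998).

\bibitem{Kuz} E. Kuz, \emph{Exact evolution versus mean field with second-order
correction for Bosons interacting via short-range two-body potential},
arXiv:1511.00487.

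\bibitem{NRS} P. T. Nam, S. Rademacher and A. Soffer, \emph{Dispersive
estimates and long-time validity for Bogoliubov dynamics of interacting Bose
gases}, arXiv:2511.12748.

\bibitem{NRT} P. T. Nam, J. Ricaud and A. Triay, \emph{The condensation of a
trapped dilute Bose gas with three-body interactions}, Probab. Math. Phys.
\textbf{4} (2023).

\bibitem{NS} P. T. Nam and R. Salzmann, \emph{Derivation of 3D energy-critical
nonlinear Schr\"odinger equation and Bogoliubov excitations for Bose gases},
Comm. Math. Phys. \textbf{375} (2020); arXiv:1810.09374.

\bibitem{ReedSimon} M. Reed and B. Simon, \emph{Methods of Modern Mathematical
Physics IV}, Academic Press, 1978.

\bibitem{RS} I. Rodnianski and B. Schlein, \emph{Quantum fluctuations and rate
of convergence towards mean field dynamics}, Comm. Math. Phys. \textbf{291}
(2009).

\bibitem{TV} A. Triay and F. L. A. Visconti, \emph{Derivation of the 3D quintic
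Gross--Pitaevskii equation}, arXiv:2602.06481.

\end{thebibliography}
\end{document}
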